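\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
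\newcommand{\so}{\mathfrak{so}}
\newcommand{\cO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\bin}{bin}
\DeclareMathOperator{\fold}{fold}

\begin{document}

\title[Congruent blocks for Hermitian symmetric pairs]{Dimension rigidity, conjugate partitions, and the classification of congruent blocks for Hermitian symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two blocks of parabolic category $\cO$ are \emph{congruent} if their posets of highest weights are isomorphic in a way that preserves Ext groups and the dimensions of the Levi modules. Erickson and Hunziker found six families of congruent blocks whose weights are conjugate partitions, and asked for a classification of all congruent blocks for Hermitian symmetric pairs. We give a complete set of invariants for congruence, valid for every Hermitian symmetric pair and every block, including the singular and nonintegral ones. The invariants are a marked Dynkin diagram, a point of its Weyl chamber, and one positive integer. The point is taken up to dilation, except in two series, where it is taken up to M\"obius transformations or up to affine transformations of the squared coordinates. We then determine all pairs of nonsimple blocks whose weights are conjugate partitions, and show that congruence of such a pair amounts to one identity between products of binomial coefficients. When one block is regular, the five known symplectic and orthogonal families are essentially the only solutions, whereas the known family in type $\sA$ is one of exponentially many.
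\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{\!\!\!}
Let $(\g,\fk)$ be a Hermitian symmetric pair. Each block of its parabolic category $\cO$ has a finite poset of highest weights $\mu$, and each $\mu$ carries a number, the dimension of the simple $\fk$-module $F_\mu$. Up to a condition on Ext groups, two blocks are \emph{congruent} when they give the same numbered poset (Definition~\ref{def:cong}). The notion is due to Armour~\cite{Armour}.

The main theorem of Erickson and Hunziker~\cite[Thm.~5.5]{EH} exhibits six infinite families of congruent blocks, labeled I, II, and IIIa--d. In each family one block is regular, and corresponding weights are conjugate partitions after a twist. They also found one ``sporadic'' congruence, and posed the problem of classifying all congruent blocks~\cite[Problem~2]{EH}. The following examples, neither of which belongs to the six families, show what such a classification has to account for.

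\begin{ex}\label{ex:mobius}
Let $\g=\fsl_4$ and $\fk=\mathfrak s(\gl_2\oplus\gl_2)$. The regular blocks with
\[
\la+\rho=(18,6;4,3)\qquad\text{and}\qquad \la'+\rho=(-2,-6;-9,-12)
\]
are congruent. In both, the dimensions are $12,42,30,30,42,12$ from top to bottom. The two weights are related by the M\"obius transformation $x\mapsto -36/x$.
\end{ex}

\begin{ex}\label{ex:new}
The table below matches a singular block for $(\fsl_8,\mathfrak s(\gl_5\oplus\gl_3))$ with a regular block for $(\fsl_4,\mathfrak s(\gl_3\oplus\gl_1))$. After a twist, $\mu$ is given by a pair of partitions $(\sigma,\tau)$, and $\mu'$ by their conjugates $(\tau^\top,\sigma^\top)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c||c|c||c|}\hline
\mu+\rho&\sigma,\ \tau&\mu'+\rho'&\tau^\top,\ \sigma^\top&\dim F_\mu=\dim F_{\mu'}\\\hline
(5,4,3,2,1;3,1,0)&\varnothing,\ (1)&(5,4,2;0)&(1),\ \varnothing&3\\
(5,4,3,1,0;3,2,1)&(1^2),\ (1^3)&(5,4,0;2)&(3),\ (2)&10\\
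(5,3,2,1,0;4,3,1)&(1^4),\ (2,2,1)&(5,2,0;4)&(3,2),\ (4)&15\\
(4,3,2,1,0;5,3,1)&(1^5),\ (3,2,1)&(4,2,0;5)&(3,2,1),\ (5)&8\\\hline
\end{array}
\]
\end{ex}

\subsection{Rigidity of dimension products}
We begin with an inverse problem for the Weyl dimension formula: for a block containing a finite-dimensional module, to what extent do the ratios of the numbers $\dim F_\mu$ determine the highest weight? Theorem~\ref{thm:rigid} gives the answer for all simply laced pairs, and for real weights. The weight (plus $\rho$) is determined up to dilation, except for the Grassmannians $\mathrm{Gr}(p,2p)$ and the even quadrics, where there is exactly one more degree of freedom.

\subsection{Classification of congruent blocks}
To each block with more than one simple module we attach its \emph{core}, a marked simply laced root system together with a point of its Weyl chamber. Our main result (Theorem~\ref{thm:main}) says that two such blocks are congruent if and only if their cores are equivalent in the sense of Table~\ref{table:main} and the dimensions agree at the maximal weights. As consequences, we describe the congruences between blocks of finite-dimensional modules for simply laced $\g$, and we show that a block with at least three simple modules has a finite congruence class. We also show that congruences between integral blocks come in explicit infinite families. In particular, this applies to the sporadic example of~\cite{EH}.

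\subsection{Conjugate blocks}
Theorem~\ref{thm:conj} determines all pairs of nonsimple blocks whose weights are conjugate partitions, with arbitrary twists and with both blocks allowed to be singular. It also decides which of these pairs are congruent, and it contains \cite[Thm.~5.5]{EH} as a special case. We deduce that families II and IIIa--d are essentially complete when one block is regular, but not otherwise, and that family I is one of $2^{\min(m,|p-q|)}$ equally good families. Theorem~\ref{thm:ratio} characterizes families II and IIIa--d, and family I for $p=q$, as the equality cases of an inequality, without reference to partitions.

\subsection{Open problems and related work}
Our classification is by complete invariants, and it is not a finite list of families. One numerical equation remains. Remark~\ref{rem:binom} shows that listing its solutions would require finding all equalities between binomial coefficients, which is an open problem~\cite{deWeger}.

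We rely on the description of blocks by Enright and Shelton~\cite{ES87,ES89}. The fact that their reduction multiplies all dimensions by a constant goes back to Enright--Willenbring~\cite{EW} and Enright--Hunziker~\cite{EnH}, and we borrow the term ``similar blocks'' from~\cite{AH}. The new point in Theorem~\ref{thm:main} is the determination of \emph{all} sources of proportional dimensions. Kumari~\cite{Kumari} proved the dimension identities of~\cite{EH} bijectively. For individual partitions, isomorphisms over the principal $\fsl_2$ between modules of conjugate shapes were studied by King~\cite{King} and by Paget and Wildon~\cite{PW}.

\section{Rigidity of dimension products}\label{sec:rigid}

\subsection{Marked root systems}
A \emph{marked root system} is an irreducible simply laced root system $\Sigma$ with a positive system $\Sigma^+$ and a minuscule fundamental weight $\varpi$. Equivalently, it is a Dynkin diagram with one minuscule node marked. We name it by the types of $\Sigma$ and $\Sigma\cap\varpi^\perp$, and we normalize $\langle\al,\al\rangle=2$ for $\al\in\Sigma$. Up to isomorphism, the marked root systems are
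\begin{equation}\label{list}
(\sA_{p+q-1},\sA_{p-1}\times\sA_{q-1}),\quad (\sD_n,\sD_{n-1})_{n\ge4},\quad (\sD_n,\sA_{n-1})_{n\ge5},\quad (\sE_6,\sD_5),\quad(\sE_7,\sE_6).
\end{equation}
We always read $(\sD_n,\sA_{n-1})$ for $n=2,3,4$ as $(\sA_1,\varnothing)$, $(\sA_3,\sA_2)$, $(\sD_4,\sD_3)$, respectively.

Let $\Omega$ be the Weyl group orbit of $\varpi$, with the Bruhat order in which $\varpi$ is the greatest element. For a real vector $x$ in the open dominant chamber and $v\in\Omega$, put
\[
D_x(v)\coloneqq\prod_{\al\in\Sigma^+,\ \al\perp v}\langle x,\al\rangle .
\]
In type $\sA$ we use coordinates $x_1>\dots>x_{p+q}$, taken modulo translation. In type $\sD$ we use coordinates $x_1>\dots>x_{n-1}>|x_n|$. We define an equivalence relation $\sim$ on the open chamber by Table~\ref{table:main}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|}\hline
Marked root system & Meaning of $x\sim y$\\\hline\hline
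$(\sA_{2p-1},\sA_{p-1}\times\sA_{p-1})$, $p\ge2$ & $y_i=\phi(x_i)$ for all $i$, for some $\phi\in\mathrm{PGL}_2(\R)$\\\hline
$(\sD_n,\sD_{n-1})$, $n\ge4$ & $y_i^2=ax_i^2+b$ for all $i$, for some $a>0$ and $b\in\R$\\\hline
all others in \eqref{list} & $y=ax$ for some $a>0$\\\hline
\end{tabular}
\medskip
\caption{The equivalence relation in Theorems~\ref{thm:rigid} and~\ref{thm:main}.}
\label{table:main}
\end{table}

\subsection{The rigidity theorem}
For a finite set $E\subset\R$, let $\Delta(E)$ be the product of the positive differences of its elements. We first treat the case where $\Omega$ is a chain. The analogue of the following lemma for complex roots is false; the corresponding fibers are studied in~\cite{GT}.

\begin{lemma}\label{lem:chain}
Let $x_0<\dots<x_r$ and $y_0<\dots<y_r$ be real numbers, and put $f_x(z)=\prod_i(z-x_i)$. If $|f_x'(x_i)/f_y'(y_i)|$ is independent of $i$, then $y_i=ax_i+b$ for some $a>0$ and $b\in\R$.
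\end{lemma}

\begin{proof}
We may assume $r\ge2$. The numbers $c_i=f_x'(x_r)/f_x'(x_i)$ have sign $(-1)^{r-i}$ and are invariant under increasing affine maps. So it suffices to show that they determine a point $x$ of the open simplex $U=\{0=x_0<x_1<\dots<x_r=1\}$. By Lagrange interpolation,
\begin{equation}\label{lagrange}
\sum_{i=0}^r c_ix_i^k=0\qquad(0\le k\le r-1).
\end{equation}
Put $h_j=c_j+\dots+c_r$ for $1\le j\le r$, so that $h_r=1$. Let $h$ be the step function on $[0,1]$ with value $h_j$ on $(x_{j-1},x_j)$. For a polynomial $\psi$ of degree at most $r-1$, summation by parts and \eqref{lagrange} give $\int_0^1h\psi'=\sum_ic_i\psi(x_i)=0$. Hence $h$ is orthogonal to all polynomials of degree at most $r-2$.

A nonzero step function with this orthogonality changes sign at least $r-1$ times, since otherwise we could integrate it against a polynomial with the same sign changes. Therefore $H(x)\coloneqq(h_1,\dots,h_{r-1})$ defines a smooth map from $U$ to the open orthant
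\[
V=\{(h_1,\dots,h_{r-1}):(-1)^{r-j}h_j>0\text{ for all }j\}.
\]

The map $H$ is a local diffeomorphism. Indeed, if a tangent vector $\dot x$ lies in the kernel of $dH$, then all $\dot c_i$ vanish. Differentiating \eqref{lagrange} gives $\sum_{i=1}^{r-1}c_i\dot x_ix_i^{k-1}=0$ for $1\le k\le r-1$. This is a Vandermonde system and all $c_i\neq0$, so $\dot x=0$.

The map $H$ is also proper. Suppose that $x^{(k)}\to x\in\overline U$ and that $H(x^{(k)})$ converges in $V$. The limiting step function is nonzero and is orthogonal to all polynomials of degree at most $r-2$. It thus has $r-1$ sign changes, so none of its $r$ intervals has collapsed, and $x\in U$.

Hence $H$ is a covering map. Since $U$ is connected and $V$ is simply connected, $H$ is injective.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $x$ and $y$ lie in the open chamber of a marked root system. Then $D_y/D_x$ is constant on $\Omega$ if and only if $x\sim y$.
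\end{theorem}

\begin{proof}
If $y=ax$, then $D_y/D_x$ is constant by homogeneity. We prove the remaining assertions type by type.

\medskip\noindent\textbf{Type $(\sA_{p+q-1},\sA_{p-1}\times\sA_{q-1})$.}
Here $\Omega$ is the set of $p$-subsets $I$ of $\{1,\dots,p+q\}$, and
\[
D_x(I)=\Delta(\{x_i:i\in I\})\,\Delta(\{x_i:i\notin I\}).
\]
If $\min(p,q)=1$, the values of $D_x$ are proportional to the numbers $1/|f_x'(x_i)|$, and Lemma~\ref{lem:chain} applies.

Let $p,q\ge2$. Given distinct indices $i,j,k,l$, choose a $(p-2)$-set $K$ avoiding them. Then
\[
\frac{D_x(K\cup\{i,k\})\,D_x(K\cup\{j,l\})}{D_x(K\cup\{i,l\})\,D_x(K\cup\{j,k\})}
=\left(\frac{(x_i-x_k)(x_j-x_l)}{(x_i-x_l)(x_j-x_k)}\right)^2 .
\]
The sign of this cross-ratio depends only on the indices. So if $D_y/D_x$ is constant, then $x$ and $y$ have the same cross-ratios, and $y_i=\phi(x_i)$ for a real M\"obius transformation $\phi(z)=(az+b)/(cz+d)$.

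Now suppose only that $y_i=\phi(x_i)$, and put $\gamma_i=|\phi'(x_i)|^{1/2}$. Then $|y_i-y_j|=\gamma_i\gamma_j|x_i-x_j|$, so
\begin{equation}\label{mobius}
\frac{D_y(I)}{D_x(I)}=\prod_{i\in I}\gamma_i^{\,p-1}\prod_{i\notin I}\gamma_i^{\,q-1}.
\end{equation}
If $p=q$, this is constant. If $p\ne q$, exchanging an index in $I$ with one outside $I$ shows that it is constant only if all $\gamma_i$ are equal. In that case $|cz+d|$ takes the same value at more than two points, so $c=0$ and $\phi$ is affine.

\medskip\noindent\textbf{Type $(\sD_n,\sD_{n-1})$.}
Here $\Omega=\{\pm\ep_i\}$ and $D_x(\pm\ep_i)=\Delta(\{x_j^2:j\ne i\})$. Thus $x\sim y$ implies that $D_y/D_x$ is constant. The converse is Lemma~\ref{lem:chain} for the squared coordinates.

\medskip\noindent\textbf{Type $(\sD_n,\sA_{n-1})$, $n\ge5$.}
Here $\Omega$ consists of the vectors $\frac12(s_1,\dots,s_n)$, where $s$ runs over the group of sign vectors with product $1$. We have
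\[
\log D_x(s/2)=\sum_{i<j}\log(x_i-s_is_jx_j)=\mathrm{const}+\frac12\sum_{i<j}s_is_j\log\frac{x_i-x_j}{x_i+x_j}.
\]
Since $n\ge5$, the functions $s_is_j$ are distinct nontrivial characters of this group. So $D_x$, known up to a scalar, determines each $(x_i-x_j)/(x_i+x_j)$, and hence each $x_j/x_1$.

\medskip\noindent\textbf{Types $\sE_6$ and $\sE_7$.}
Put $u_\al=\log(\langle y,\al\rangle/\langle x,\al\rangle)$, and consider the symmetric bilinear form
\[
G(v,v')=\sum_{\al\in\Sigma^+}u_\al\langle v,\al\rangle\langle v',\al\rangle .
\]
For $v\in\Omega$ we have $\langle v,\al\rangle\in\{0,\pm1\}$, so $\log(D_y(v)/D_x(v))=\sum_\al u_\al-G(v,v)$. Suppose that this is constant on $\Omega$. Replacing $y$ by $ay$ adds $(\log a)\sum_\al\langle v,\al\rangle^2$ to $G(v,v)$, and the last sum is positive and independent of $v\in\Omega$. We may therefore assume that $G(v,v)=0$ for all $v\in\Omega$. We claim that $G=0$.

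In type $\sE_6$, fix $v\in\Omega$. By the branching rule $27=1+16+10$ for $\sD_5$, the set $\Omega$ contains the ten vectors $-v/2\pm e_i$, where $e_1,\dots,e_5$ is an orthonormal basis of $v^\perp$. Comparing the two signs gives $G(v,e_i)=0$. Thus $G(v,\cdot)=0$, and the claim follows because $\Omega$ spans.

In type $\sE_7$, the set $\Omega$ consists of $28$ pairs $\pm v$, with $\langle v,v\rangle=3/2$ and $\langle v,v'\rangle=\pm1/2$ for $v'\ne\pm v$. The Gram matrix of the $28$ tensors $v\otimes v$ has $9/4$ on the diagonal and $1/4$ elsewhere, so it is nonsingular. These tensors therefore span the $28$-dimensional space $S^2(\R^7)$, and again $G=0$.

Finally,
\[
0=G(y-x,x)=\sum_{\al\in\Sigma^+}\big(\log\langle y,\al\rangle-\log\langle x,\al\rangle\big)\big(\langle y,\al\rangle-\langle x,\al\rangle\big)\langle x,\al\rangle .
\]
Every term is nonnegative, so every term vanishes, and $y=x$.
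\end{proof}

\section{Blocks and their cores}\label{sec:blocks}

\subsection{Congruence and similarity}
Let $(\g,\fk)$ be an irreducible Hermitian symmetric pair, with $\g=\p^-\oplus\fk\oplus\p^+$ and root system $\Phi$. The roots in $\Phi(\fk)$ are \emph{compact}, and the others are \emph{noncompact}. For a $\fk$-dominant integral weight $\mu$, let $F_\mu$ be the simple $\fk$-module with highest weight $\mu$. Let $N_\mu=U(\g)\otimes_{U(\fk\oplus\p^+)}F_\mu$, and let $L_\mu$ be its simple quotient.

A \emph{block} $\B$ is an indecomposable summand of the parabolic category $\cO(\g,\fk)$, and $\Lambda(\B)$ is the set of $\mu$ with $L_\mu\in\B$. We call $\B$ \emph{simple} if $|\Lambda(\B)|=1$. We give $\Lambda(\B)$ the Bruhat order, which is generated by the relations $\mu\le\nu$ for $L_\mu$ a composition factor of $N_\nu$. This agrees with the identification in~\cite{EH} of the poset of a regular block with a poset of minimal coset representatives. (The dominance order on weights can have further relations, which we do not use.)

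\begin{dfn}\label{def:cong}
Blocks $\B$ and $\B'$, for two possibly different pairs, are \emph{similar with ratio $c$} if
\begin{enumerate}
\item there is a poset isomorphism $\Lambda(\B)\to\Lambda(\B')$, written $\mu\mapsto\mu'$, such that
\item $\Ext^i(N_\mu,L_\nu)\cong\Ext^i(N_{\mu'},L_{\nu'})$ for all $\mu<\nu$ and all $i$, and
\item $\dim F_\mu=c\dim F_{\mu'}$ for all $\mu$.
\end{enumerate}
They are \emph{congruent} \cite[Def.~5.1]{EH} if they are similar with ratio $1$.
\end{dfn}

\subsection{Enright--Shelton reduction}
Let $\la$ be $\fk$-dominant integral, put $\xi=\la+\rho$, and let $\Gamma$ be the set of positive roots orthogonal to $\xi$. These roots are noncompact. They are mutually orthogonal, since otherwise the difference of two of them would be a compact root orthogonal to $\xi$. Let $\Psi$ be the root system generated by the noncompact roots $\beta\perp\Gamma$ with $\langle\xi,\beta^\vee\rangle\in\Z$; if $\Phi$ has two root lengths and $\Gamma$ contains a long root, only short $\beta$ are allowed. Write $[\eta]^+$ for the $\fk$-dominant element of the $\W(\fk)$-orbit of $\eta$.

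We use the following known result. See \cite{EHP,BH} and \cite[\S5.3]{EH} for accounts, and \cite{Soergel} for the passage from nonintegral to integral weights.

\begin{theorem}[\cite{ES87,ES89}]\label{thm:ES}
Let $\B$ be a nonsimple block. Then $\Lambda(\B)$ has a greatest element $\la$. The associated system $\Psi$ is irreducible, $(\Psi,\Psi\cap\Phi(\fk))$ comes from a Hermitian symmetric pair, and $\xi$ is strictly dominant for $\Psi\cap\Phi^+$. The block $\B$ is equivalent to the principal block of that pair, by an equivalence matching parabolic Verma modules and simple modules. A minimal coset representative $w\in\W(\Psi)$ corresponds to the weight $[w\xi]^+-\rho\in\Lambda(\B)$.
\end{theorem}

For $(\sB_n,\sB_{n-1})$ and $(\sD_n,\sD_{n-1})$, the reduced pair is the pair itself or $(\sA_1,\varnothing)$. For $\sE_6$ it is the pair itself or $(\sA_5,\sA_4)$. For $\sE_7$ it is the pair itself, $(\sD_6,\sD_5)$, or $(\sA_1,\varnothing)$. In a nonsimple block $2\xi$ is always integral, and $\xi$ itself is integral if $\Phi$ is simply laced.

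\subsection{Types I, II, and III}\label{sub:data}
Following~\cite{EH}, we call the remaining pairs
\[
\text{Type I: }(\fsl_{P+Q},\mathfrak s(\gl_P\oplus\gl_Q)),\qquad
\text{Type II: }(\fsp_{2N},\gl_N),\qquad
\text{Type III: }(\so_{2N},\gl_N),
\]
and we admit $\so_4$ in Type III. Let $\B$ be a nonsimple block and $\mu\in\Lambda(\B)$. In Type I, let $A$ and $B$ be the sets of the first $P$ and the last $Q$ coordinates of $\mu+\rho$. We choose these coordinates to be integers with the same sum throughout the block, which determines them up to a common translation. In Types II and III, let $A$ be the set of coordinates of $\mu+\rho$, which lies in $\Z$ or in $\frac12+\Z$, and put $B=-A$. In all three types, put
\[
S=A\cap B,\qquad I=A\setminus S,\qquad \bar I=B\setminus S,\qquad X=I\sqcup\bar I,
\]
and let $m=|S|$, $p=|I|$, $q=|\bar I|$. In Types II and III we have $p=q$.

In these coordinates, Theorem~\ref{thm:ES} says that $X$ and $S$ are constant on the block, while $I$ ranges over the following family $\I$.
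\begin{itemize}
\item In Type I, all $p$-subsets of $X$. Here $\Psi=\sA_{p+q-1}$.
\item In Type II with $X\subset\Z$ and $0\notin S$, and in Type III with $0\in S$, all $I$ with $X=I\sqcup(-I)$. Here $\Psi=\sC_p$ and $\Psi=\sD_{p+1}$, respectively.
\item Otherwise, all $I$ with $X=I\sqcup(-I)$ whose number of negative elements has a fixed parity. Here $\Psi=\sD_p$.
\end{itemize}
We call $(X,S,\I)$ the \emph{data} of $\B$, and we write $\mu_I$ for the weight indexed by $I$. Since $\B$ is nonsimple, each element of $X$ lies in some but not all members of $\I$. Put $d(E)=\Delta(E)/\prod_{i<|E|}i!$. The Weyl dimension formula reads
\begin{equation}\label{dim}
(\dim F_{\mu_I})^\kappa=d(I\cup S)\,d(\bar I\cup S),\qquad
\kappa\coloneqq\begin{cases}1&\text{in Type I},\\2&\text{in Types II and III}.\end{cases}
\end{equation}

\subsection{The core of a block}

\begin{dfn}
The \emph{core} $(\Sigma,x)$ of a nonsimple block is defined as follows. If $\Psi$ is simply laced, then $\Sigma$ is $\Psi$ with its noncompact simple root marked, and $x$ is the projection of $\xi$ to its span. Otherwise, write this projection as $(x_1,\dots,x_n)$, and put
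\begin{align*}
\Sigma&=(\sD_{n+1},\sA_n),& x&=(x_1,\dots,x_n,0)&&\text{if }\Psi=\sC_n,\\
\Sigma&=(\sA_{2n-1},\sA_{2n-2}),& x&=(x_1,\dots,x_n,-x_n,\dots,-x_1)&&\text{if }\Psi=\sB_n,\ n\ge3.
\end{align*}
\end{dfn}

In Types I--III the core depends, up to scaling $x$, only on $X$ and $\I$.

\begin{prop}\label{prop:core}
Let $\B$ be a nonsimple block with core $(\Sigma,x)$. There is a poset isomorphism $\Omega\to\Lambda(\B)$, $v\mapsto\mu_v$, such that
\begin{enumerate}
\item[(a)] the numbers $\dim\Ext^i(N_{\mu_u},L_{\mu_v})$ equal those in the principal block for $\Sigma$;
\item[(b)] $\dim F_{\mu_v}/D_x(v)$ is independent of $v$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\Psi$ is simply laced, we match $v=w^{-1}\varpi$ with $[w\xi]^+-\rho$, and (a) is Theorem~\ref{thm:ES}. If $\Psi=\sC_n$, we match sign vectors by forgetting the last sign. If $\Psi=\sB_n$, both posets are chains with $2n$ elements. In a principal block, the dimensions in (a) are the coefficients of the parabolic Kazhdan--Lusztig polynomials (\cite{CC}; see \cite[\S3.3]{BH}). These depend only on the Coxeter group and its parabolic subgroup, and they give the local intersection cohomology of Schubert varieties. So (a) follows in these two cases from the classical isomorphisms $\mathrm{SO}_{2n+1}/P_n\cong\mathrm{SO}_{2n+2}/P_{n+1}$ and $\mathrm{Sp}_{2n}/P_1\cong\mathbb P^{2n-1}$, which match Schubert varieties.

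Part (b) is essentially known \cite{EW,EnH}; we give a proof that covers every block. First let $\Phi$ be simply laced. By the Weyl dimension formula, $(\dim F_{\mu_v})^2$ is proportional to
\begin{equation}\label{weyl}
\prod_{\al\in\Phi(\fk)}|\langle w\xi,\al\rangle| .
\end{equation}
The system $\Psi$ is stable under all reflections of $\Phi\cap\Gamma^\perp$, so it is an irreducible component of $\Phi\cap\Gamma^\perp$. The compact roots of $\Psi$ contribute $D_x(v)^2$ to \eqref{weyl}. The other components are fixed by $w$ and contribute a constant.

It remains to consider the $\W(\Psi)$-stable set $R=\Phi\setminus(\Gamma^\perp\cup\pm\Gamma)$. Order $\Gamma$, and send $\al\in R$ to $s_\gamma\al=\al\pm\gamma$, where $\gamma$ is the first element of $\Gamma$ not orthogonal to $\al$. This is an involution of $R$ that exchanges compact and noncompact roots. It preserves $\langle w\xi,\al\rangle$ because $w\xi\perp\Gamma$. Hence the compact roots in $R$ contribute $\prod_{\al\in R}|\langle w\xi,\al\rangle|^{1/2}$, which is independent of $w$.

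In Type II, $\dim F_{\mu_I}$ is proportional to $\Delta(I)\prod_{z\in I,\,s\in S}|z-s|$. The second factor is independent of $I$ because $S=-S$. Moreover $\Delta(I\cup\{0\})/\Delta(I)$ is independent of $I$. This gives (b) for both $\Psi=\sD_p$ and $\Psi=\sC_p$.

Finally let $\Phi=\sB_n$. If $\Psi=\sA_1$, the two weights differ only in their first coordinate, so the two dimensions agree. If $\Psi=\sB_n$, the weight $\mu+\rho$ with first coordinate $\pm x_i$ gives a dimension proportional to
\[
\Big(x_i\prod_{j\ne i}|x_i^2-x_j^2|\Big)^{-1}=\frac{2}{|f'(\pm x_i)|},\qquad f(z)=\prod_j(z^2-x_j^2).
\]
This is proportional to $D_x$.
\end{proof}

\section{Classification of congruent blocks}\label{sec:main}

\subsection{Main result: complete invariants}

\begin{theorem}\label{thm:main}
Let $\B$ and $\B'$ be nonsimple blocks for any two irreducible Hermitian symmetric pairs, with maximal weights $\la,\la'$ and cores $(\Sigma,x)$, $(\Sigma',x')$.
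\begin{enumerate}
\item[(a)] The blocks are similar if and only if there is an isomorphism of marked root systems $\Sigma\cong\Sigma'$ under which $x\sim x'$, in the sense of Table~\ref{table:main}.
\item[(b)] They are congruent if and only if, in addition, $\dim F_\la=\dim F_{\la'}$.
\end{enumerate}
Moreover, condition \textup{(2)} of Definition~\ref{def:cong} holds for every poset isomorphism $\Lambda(\B)\to\Lambda(\B')$.
\end{theorem}

The theorem omits only the simple blocks, and two simple blocks are congruent exactly when $\dim F_\la=\dim F_{\la'}$.

\begin{proof}
The poset $\Omega$ is dual to the lattice of lower order ideals in the poset $\{\al\in\Sigma^+:\langle\varpi,\al\rangle=1\}$; see \cite{Proctor,EHP}. By Birkhoff's theorem, isomorphisms $\Omega\to\Omega'$ correspond to isomorphisms of these root posets. For the systems in \eqref{list}, the root posets are the $p\times q$ rectangle, the double-tailed diamond with $2n-2$ elements, the shifted staircase with $n-1$ rows, and two exceptional posets with $16$ and $27$ elements. In each of them, the elements that generate a totally ordered lower ideal form a copy of the Dynkin diagram, rooted at the marked node. By inspection, the only nontrivial automorphisms are the transposition of a square and the flip of a diamond, and both come from diagram automorphisms. Thus every poset isomorphism $\Omega\to\Omega'$ is induced by an isomorphism of marked root systems.

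By Proposition~\ref{prop:core}(a), every poset isomorphism $\Lambda(\B)\to\Lambda(\B')$ therefore satisfies condition (2). Identify $\Sigma'$ with $\Sigma$ accordingly. By Proposition~\ref{prop:core}(b), condition (3) holds for some $c$ if and only if $D_{x'}/D_x$ is constant. By Theorem~\ref{thm:rigid}, this means $x\sim x'$, which proves (a). A poset isomorphism sends $\la$ to $\la'$, so $c=\dim F_\la/\dim F_{\la'}$, which proves (b).
\end{proof}

\subsection{Blocks of finite-dimensional modules}

\begin{cor}\label{cor:regular}
Let $\g,\g'$ be simple and simply laced of rank at least $2$, and let $\la,\la'$ be dominant integral. Put $x=\la+\rho$ and $x'=\la'+\rho'$. The blocks of $L_\la$ and $L_{\la'}$ are congruent if and only if the marked Dynkin diagrams of the two pairs can be identified so that one of the following holds:
\begin{enumerate}
\item $\la=\la'$;
\item the pair is $(\sA_{2p-1},\sA_{p-1}\times\sA_{p-1})$, and $x_i'=\phi(x_i)$ for a real M\"obius transformation $\phi$ with $\prod_i|\phi'(x_i)|=1$;
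\item the pair is $(\sD_n,\sD_{n-1})$, and $(x_i')^2-x_i^2$ is independent of $i$.
\end{enumerate}
\end{cor}

\begin{proof}
Here $\Sigma=\Phi$ and $\dim F_{\mu_v}=D_x(v)/D_\rho(\varpi)$. In the three rows of Table~\ref{table:main}, the constant $D_{x'}/D_x$ equals $\prod_i|\phi'(x_i)|^{(p-1)/2}$ by \eqref{mobius}, $a^{\binom{n-1}2}$, and $a^{|\Phi^+(\fk)|}$, respectively. Now apply Theorem~\ref{thm:main}.
\end{proof}

Cases (2) and (3) occur in every rank. For (2), take $2p$ distinct positive divisors $x_i$ of an integer $k$ whose product is $k^p$, and put $\phi(z)=-k/z$; this includes Example~\ref{ex:mobius}. For (3), write one integer as a difference of two squares in $n$ ways. For instance, $96$ gives $x=(23,10,5,2)$ and $x'=(25,14,11,10)$.

\subsection{Dilation}
Let $\B$ be a nonsimple integral block and $t$ a positive integer. By the translation principle \cite[Ch.~7]{Humphreys}, the weights $t(\mu+\rho)-\rho$ with $\mu\in\Lambda(\B)$ form an equivalent block $t\B$. Its dimensions are those of $\B$ multiplied by $t^e$, where $e=|\Phi^+(\fk)|$. Along such rays, the equation in Theorem~\ref{thm:main}(b) can be solved completely.

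\begin{cor}\label{cor:dilate}
Let $\B$ and $\B'$ be nonsimple integral blocks that are similar with ratio $c$. Suppose that $e,e'\ge1$, and put $\delta=\gcd(e,e')$. Then $t\B$ is congruent to $t'\B'$ for some $t,t'$ if and only if $c$ is the $\delta$th power of a rational number. In that case there is a least solution $(t_0,t_0')$, and the solutions are
\[
(t,t')=(t_0u^{e'/\delta},\ t_0'u^{e/\delta}),\qquad u=1,2,3,\dots
\]
\end{cor}

\begin{proof}
The condition is $ct^e=(t')^{e'}$. At a prime $\ell$ it reads $v_\ell(c)=e'v_\ell(t')-ev_\ell(t)$. This has a solution in nonnegative integers if and only if $\delta$ divides $v_\ell(c)$. All such solutions are obtained from the least one by adding multiples of $(e'/\delta,e/\delta)$.
\end{proof}

\begin{ex}
The sporadic example in \cite[\S7]{EH} has $\la+\rho=(4,3,2,1,0,-2)$ for $\so_{12}$ and $\la'+\rho'=(4,3,1,0)$ for $\so_8$, both of Type III. Here $e=15$ and $e'=6$. It is therefore the case $u=1$ of the family of congruences given by $u^2(4,3,2,1,0,-2)$ and $u^5(4,3,1,0)$.

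When $\delta=1$ there is no condition on $c$. For instance, in Type I the values $(P,Q)=(4,3)$ and $(3,2)$ give $e=9$ and $e'=4$. Hence \emph{every} nonsimple block for the first pair with $m=1$ has a dilate that is congruent to a regular block for the second pair.
\end{ex}

\subsection{Finiteness}

\begin{prop}\label{prop:finite}
A block with at least three simple modules is congruent to only finitely many blocks, over all Hermitian symmetric pairs.
\end{prop}

\begin{proof}
Let $\B$ range over the congruence class, so that $|\Lambda(\B)|$ and the numbers $\dim F_\mu$ are fixed. We first bound the rank of $\g$. For $(\sB_n,\sB_{n-1})$ and $(\sD_n,\sD_{n-1})$ we have $2n=|\Lambda(\B)|$. In Types I--III, a simple $\gl_r$-module has dimension at least $r$ unless the coordinates of its highest weight plus $\rho$ are consecutive. So when $p+m\ge2$, it suffices to find $I\in\I$ such that $I\cup S$ is not consecutive; the argument for $\bar I\cup S$ is the same.

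In Type I with $p\ge2$, take $I$ containing $\min X$ and $\max X$. In Type I with $p=1$, we have $S\ne\varnothing$ and $|X|\ge3$, while at most two elements extend $S$ to a consecutive set. In Types II and III, since $|\I|\ge3$, some $I$ contains elements $a>0>b$. Then one of $-a,-b$ lies between them and is not in $I\cup S$. Hence only finitely many pairs occur.

Now fix the pair. Write $\mu+\rho=z_\mu\zeta+\eta_\mu$, where $\zeta$ is the fundamental weight orthogonal to $\Phi(\fk)$ and $\eta_\mu\perp\zeta$. Since $\dim F_\mu$ is bounded, so is $\eta_\mu$. Since $2(\mu+\rho)$ is integral, $z_\mu$ lies in a fixed discrete subgroup of $\R$. The poset $\Lambda(\B)$ contains a chain of three elements, along which $z_\mu$ is strictly monotone. So $z_\mu^2\ne z_\nu^2$ for some $\mu,\nu\in\Lambda(\B)$. As $|\mu+\rho|=|\nu+\rho|$, the nonzero product $(z_\mu-z_\nu)(z_\mu+z_\nu)$ is bounded, and hence both factors are bounded. This leaves finitely many possibilities for $\mu$, and so for $\B$.
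\end{proof}

\begin{rem}\label{rem:binom}
Proposition~\ref{prop:finite} fails for two simple modules, since all regular integral blocks of $\fsl_2$ are congruent. Blocks with two simple modules also show why a numerical condition must remain in Theorem~\ref{thm:main}. For $a\ge m$, the Type I block with $X=\{0,a+1\}$ and $S=\{1,\dots,m\}$ has both dimensions equal to $\binom am$, by \eqref{dim}. Two such blocks are congruent if and only if $\binom am=\binom{a'}{m'}$.
\end{rem}

\section{Conjugate blocks}\label{sec:conj}

\subsection{\!\!\!}
In this section all blocks are nonsimple and of Types I--III, with data as in Section~\ref{sub:data}. An \emph{interval} is a set $\{a,a+1,\dots,b\}$, which we write as $[a,b]$. For a partition $\pi$ padded with zeros, $\pi^*$ denotes the tuple obtained by negating and reversing it, and $\pi^\top$ denotes the conjugate partition. Adding a scalar to a tuple means adding it to each coordinate.

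\begin{dfn}
Let $\B$ and $\B'$ each be of Type II or III. A bijection $\mu\mapsto\mu'$ from $\Lambda(\B)$ to $\Lambda(\B')$ is a \emph{conjugation} if there are constants $t,t'$ such that for every $\mu$ there is a partition $\pi$ with
\[
\mu=\pi^*+t,\qquad \mu'=(\pi^\top)^*+t'.
\]
For two blocks of Type I, we require instead that there be constants $t_1,t_2,t_1',t_2'$ such that for every $\mu$ there are partitions $\sigma,\tau$ with
\[
\mu=(\sigma^*+t_1;\ \tau+t_2),\qquad \mu'=((\tau^\top)^*+t_1';\ \sigma^\top+t_2').
\]
The blocks are \emph{conjugate} if a conjugation exists.
\end{dfn}

This is the relation that appears in \cite[Thm.~5.5]{EH}, except that we allow arbitrary twists and do not assume that the bijection preserves the order. For $E\subseteq[0,M]$ put
\[
\bin(E)\coloneqq\prod_{j\in E}\binom Mj,
\]
and let $\fold(E)$ be the multiset $\{\min(j,M-j):j\in E\}$.

\subsection{Classification of conjugate blocks}

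\begin{theorem}\label{thm:conj}
Let $\B$ and $\B'$ both be of Type I, or each be of Type II or III. Let their data be $(X,S,\I)$ and $(X',S',\I')$, with $m\ge m'$.
\begin{enumerate}
\item[(a)] The blocks are conjugate if and only if, after a translation of the data of $\B'$ in Type I,
\[
X=X',\qquad \I=\I',\qquad S\cap S'=\varnothing,\qquad T\coloneqq X\cup S\cup S'\text{ is an interval}.
\]
The conjugation is then $\mu_I\mapsto\mu_I'$.
\end{enumerate}
Suppose that this holds. Identify $T$ with $[0,M]$ by a translation, and put $S_0=[q+m',\,q+m-1]$, which is empty if $m=m'$.
\begin{enumerate}
\item[(b)] The blocks are similar, with ratio given by $c^\kappa=\bin(S')\bin(S_0)/\bin(S)$. Thus they are congruent if and only if
\begin{equation}\label{binom}
\prod_{j\in S}\binom Mj=\prod_{j\in S'}\binom Mj\ \prod_{j=q+m'}^{q+m-1}\binom Mj .
\end{equation}
\item[(c)] The modules $F_{\mu_I}$ and $F_{\mu'_I}$ are isomorphic for all $I$, as modules for the principal $\fsl_2$ of $\fk$ and of $\fk'$, if and only if
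\begin{equation}\label{fold}
\fold(S)=\fold(S')\uplus\fold(S_0).
\end{equation}
\end{enumerate}
\end{theorem}

The six families of~\cite{EH} have $S'=\varnothing$ and $S=S_0$.

\begin{proof}
(a) For a partition $\pi$ with at most $N$ parts, put $\beta_N(\pi)=\{\pi_i+N-i:1\le i\le N\}$. Let $E,E'$ be sets of nonnegative integers of sizes $N,N'$. By \cite[I.(1.7)]{Macdonald}, they equal $\beta_N(\pi)$ and $\beta_{N'}(\pi^\top)$ for some $\pi$ if and only if
\[
E\sqcup(N+N'-1-E')=[0,N+N'-1].
\]
If a $\gl_N$-component of $\mu$ is $\pi+t$, then the corresponding coordinates of $\mu+\rho$ form a translate of $\beta_N(\pi)$. If it is $\pi^*+t$, they form a translate of $-\beta_N(\pi)$. In both cases the translation does not depend on $\pi$.

Let $A,B$ and $A',B'$ be the sets attached to $\mu$ and $\mu'$. It follows that $\mu\mapsto\mu'$ is a conjugation if and only if the following holds for all $\mu$, with fixed constants $k,k_1,k_2$ and fixed intervals $T,T_2$:
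\begin{align*}
&\text{Type I:}&& A\sqcup(B'+k_1)=T\quad\text{and}\quad B\sqcup(A'+k_2)=T_2;\\
&\text{Types II and III:}&& A\sqcup(B'+k)=T.
\end{align*}
If the conditions in (a) hold, then $\mu_I\mapsto\mu'_I$ has this property, with all constants zero.

Conversely, suppose that a bijection has this property. The elements that lie in some but not all of the sets $A$ form the set $X$. The same is true of the sets $B$, and likewise for $A'$, $B'$ and $X'$. Taking complements in a fixed interval does not change this set of elements. In Type I we get $X=X'+k_1=X'+k_2$, so after a translation $k_1=k_2=0$. In Types II and III we get $X=X'+k$, and $k=0$ because both sets are symmetric about $0$. In all types we now have $X=X'$ and
\[
(I\cup S)\sqcup(\bar I'\cup S')=T,
\]
where $I'$ indexes the image of $\mu_I$. Since $X\subseteq T$, this gives $I'=I$ and $T=X\sqcup S\sqcup S'$.

(b) Since $X=X'$ and $\I=\I'$, the two blocks have the same core, and $\mu_I\mapsto\mu_I'$ satisfies conditions (1) and (2) of Definition~\ref{def:cong}. For $E\subseteq T=[0,M]$ we have
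\[
\prod_{j\in E}j!\,(M-j)!=\prod_{j\in E}\ \prod_{i\in T\setminus\{j\}}|i-j|=\frac{\Delta(T)\,\Delta(E)}{\Delta(T\setminus E)}.
\]
Hence $\bin(E)\,d(E)/d(T\setminus E)$ depends only on $|E|$. Evaluating it at an initial interval gives
\begin{equation}\label{complement}
\frac{d(E)}{d(T\setminus E)}=\frac{\bin([0,|E|-1])}{\bin(E)}.
\end{equation}
Apply this to $A=I\cup S$ and $B=\bar I\cup S$, whose complements are $B'$ and $A'$. By \eqref{dim},
\[
\left(\frac{\dim F_{\mu_I}}{\dim F_{\mu'_I}}\right)^{\!\kappa}=\frac{\bin([0,p+m-1])\,\bin([0,q+m-1])}{\bin(X)\bin(S)^2}.
\]
Since $M+1=p+q+m+m'$, we have $\bin([0,p+m-1])=\bin([q+m',M])$. The intervals $[q+m',M]$ and $[0,q+m-1]$ cover $T$ and meet in $S_0$. So the numerator is $\bin(T)\bin(S_0)$. As $\bin(T)=\bin(X)\bin(S)\bin(S')$, this proves (b).

(c) The character of $F_\mu$ for the principal $\fsl_2$ is obtained from the Weyl dimension formula by replacing each factor $k$ with $[k]_z=(z^k-z^{-k})/(z-z^{-1})$. These numbers are positive for $z>0$, and the computation in (b) holds verbatim for them. So the characters agree if and only if \eqref{binom} holds for the corresponding Gaussian binomial coefficients. This clearly follows from \eqref{fold}.

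Conversely, fix $1\le j\le M/2$, and let $z$ be a primitive $2(M-j+1)$th root of unity. Among $[1]_z,\dots,[M]_z$, only $[M-j+1]_z$ vanishes, and its zero is simple. So for $i\le M/2$, the Gaussian coefficient with lower index $i$ has a simple zero at $z$ if $i\ge j$, and no zero otherwise. Comparing orders of vanishing, we see that the two sides of \eqref{fold} have equally many elements $\ge j$, for each $j\ge1$. They also have the same size $m$, so they are equal.
\end{proof}

\subsection{The six families}

\begin{cor}\label{cor:six}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\B$ and $\B'$ be conjugate and congruent blocks of Types II or III, with $m\ge m'$. Suppose that one of them is regular, or that \eqref{fold} holds. Then $S'=\varnothing$ and $S=S_0$.
\item[(b)] In Type I, fix $p,q\ge1$ and $m\ge0$. Exactly $2^{\min(m,|p-q|)}$ blocks with these parameters are conjugate to a regular block in such a way that \eqref{fold} holds. Each is congruent to that regular block.
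\end{enumerate}
\end{cor}

\begin{proof}
(a) The sets $S,S',S_0$ are symmetric about the center of $T$. So \eqref{fold} says that $S=S'\uplus S_0$, and $S\cap S'=\varnothing$ gives the conclusion.

Suppose instead that one block is regular. Its set $S$ or $S'$ has at most one element, so $m'\le1$. If $m'=0$, then \eqref{binom} reads $\bin(S)=\bin(S_0)$. The central interval $S_0$ is the unique $m$-subset of $T$ that maximizes $\bin$, so $S=S_0$. If $m'=1$, then $S'$ is the center of $T$, and $S$ is a symmetric set of size $2k\ge2$ avoiding the center. With $b_j=\binom M{M/2+j}$ we get
\[
\bin(S)\le\prod_{j=1}^kb_j^2<b_0^2\prod_{j=1}^{k-1}b_j^2=\bin(S')\bin(S_0),
\]
which contradicts \eqref{binom}.

(b) Here $S'=\varnothing$, and we must count the sets $S\subset[0,M]$ with $\fold(S)=\fold(S_0)$. There are two choices for each two-element set $\{j,M-j\}$ that meets $S_0$ exactly once, and no other choices. Since $S_0=[q,q+m-1]$ and $M-S_0=[p,p+m-1]$, there are $\min(m,|p-q|)$ such sets.
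\end{proof}

The pairs in Corollary~\ref{cor:six}(a) are those of \cite[Table~2]{EH}, up to two trivial variations. If $\g=\fsp_{2N}$, they are families IIIa and IIIb with $k=m+1$. If $\g=\so_{2N}$, they are family II for $m=2k+1$, and families IIIc and IIId for $m=2k>0$. The first variation is that $m=0$ for $\so_{2N}$ gives the identity map on the block of a half-spin module. The second is that, when the coordinates are half-integers, $\so_{2p}$ may be replaced by $\fsp_{2p}$ on the regular side without changing the data. In Corollary~\ref{cor:six}(b), family I is the single choice $S=S_0$. Example~\ref{ex:new} has $M=5$, $S_0=\{1,2\}$, and $S=\{1,3\}$.

\begin{ex}\label{ex:nontrivial}
Equation \eqref{binom} has solutions that do not satisfy \eqref{fold}. The identity $\binom{13}1\binom{13}6=\binom{13}2\binom{13}3$ gives two conjugate and congruent singular blocks of Type III for $\so_{14}$, with
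\[
\la+\rho=\tfrac12(13,11,5,3,1,-1,-11),\qquad \la'+\rho=\tfrac12(13,9,7,5,3,-7,-9).
\]
Their maximal weights correspond to the partitions $(6,2^4)$ and $(5^2,1^4)$.

There are infinitely many such solutions. Let $M=84t-1$. The ratio $\binom Mj/\binom M{j-1}$ equals $2,3,6$ for $j=28t,21t,12t$, respectively. Hence $\bin(E)=\bin(E')$ for
\[
E=\{28t,\ 21t,\ 12t-1\},\qquad E'=\{28t-1,\ 21t-1,\ 12t\}.
\]
In Type III, take $S=E\cup(M-E)$ and $S'=E'\cup(M-E')$. In Type I, take $q=1$, $S'=\varnothing$, $S_0=[1,28t-1]$, and $S=(S_0\setminus E')\cup(M-E)$. So the additional hypotheses in both parts of Corollary~\ref{cor:six} are needed.
\end{ex}

\subsection{When the Enright--Shelton ratio is one}
Given $\B$ with data $(X,S,\I)$, let $\B^\flat$ be the block with data $(X,\varnothing,\I)$ that contains a finite-dimensional module. This is the reduction used in~\cite{EH}, including the deletion of the coordinate $0$ in family II. The question of when $\B$ and $\B^\flat$ have ratio $1$ motivated that paper. We now drop all assumptions about partitions.

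\begin{theorem}\label{thm:ratio}
Let $m\ge1$, and let $c$ be the ratio of the similar blocks $\B$ and $\B^\flat$.
\begin{enumerate}
\item[(a)] In Types II and III, and in Type I with $|p-q|\le1$, we have $c\ge1$. Equality holds if and only if $X\cup S$ and $S$ are intervals, with $p$ elements of $X$ on one side of $S$ and $q$ on the other. In particular, $\B$ and $\B^\flat$ are conjugate whenever they are congruent.
\item[(b)] In Type I with $|p-q|\ge2$, at least $2^{|p-q|}-2$ blocks with parameters $p,q,m$ are congruent to their reductions without being conjugate to them.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $X\cup S=\{t_0<\dots<t_M\}$, where $M=p+q+m-1$. Let $J=\{j:t_j\in S\}$ and $S_0=[q,q+m-1]$. By \eqref{dim},
\begin{equation}\label{ratio}
c^\kappa=\frac{\Delta(S)^2\prod_{z\in X,\,s\in S}|z-s|}{\prod_{i=0}^{m-1}(p+i)!\,(q+i)!}
=\frac{\prod_{j\in J}\prod_{i\ne j}|t_i-t_j|}{\prod_{j\in S_0}j!\,(M-j)!}\ \ge\ \frac{\bin(S_0)}{\bin(J)}.
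\end{equation}
Here we used $|t_i-t_j|\ge|i-j|$. Since $J\neq\varnothing$, equality holds if and only if $X\cup S$ is an interval. If $|p-q|\le1$, the $m$-subsets of $[0,M]$ that maximize $\bin$ are exactly $S_0$ and $M-S_0$. Together with Theorem~\ref{thm:conj}(a), this proves (a).

For (b), put $h=(m-1)/2$. Up to translation, take $S=[-h,h]$ and
\[
X=\{\pm(h+j):1\le j\le\min(p,q)\}\cup\{s_j(h+j):\min(p,q)<j\le\max(p,q)\},
\]
with arbitrary signs $s_j$. Since $S=-S$, the first expression in \eqref{ratio} is independent of the signs. When all signs agree, $X\cup S$ is an interval and $J$ is $S_0$ or $M-S_0$, so $c=1$. For the other $2^{|p-q|}-2$ choices $X\cup S$ is not an interval, so the blocks are not conjugate by Theorem~\ref{thm:conj}(a).
\end{proof}

\section{Open problems}

What remains after Theorems~\ref{thm:main} and~\ref{thm:conj} is Diophantine.

\begin{prob}
For which $m$ does \eqref{binom} have infinitely many solutions with $S'=\varnothing$ that do not satisfy \eqref{fold}?
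\end{prob}

There are no such solutions for $m=1$, by the unimodality of binomial coefficients. The identity in row $13$ from Example~\ref{ex:nontrivial} gives one for $m=2$.

\begin{prob}
The congruence classes in Proposition~\ref{prop:finite} are finite. For which marked root systems $\Sigma$ is their size bounded in terms of $\Sigma$ alone?
\end{prob}

\end{document}
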